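\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\Xo}{{\mathcal X}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\Uo}{{\mathcal U}}
\newcommand{\D}{{\mathcal D}^{1,2}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Traveling waves of every subsonic speed for nonlinear Schr\"odinger equations, up to critical focusing growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
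We show that a nonlinear Schr\"odinger equation with nonzero conditions at infinity in $\R^N$, $N\geq3$, has finite energy traveling waves of every subsonic speed, unless its nonlinearity is focusing and at least energy-critical for large amplitudes. No upper bound on $|F|$ and no differentiability of the nonlinearity $F$ are required. We also treat critical focusing growth, under a condition whose constant is sharp for ground states. This covers all cubic-quintic equations with a defocusing background in $\R^3$. For every supercritical exponent, we give examples with no traveling wave below an arbitrarily prescribed kinetic energy.
\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{nls}
i\p_t\Phi+\Delta\Phi+F(|\Phi|^2)\Phi=0\quad\mbox{in }\R^N\times\R,\qquad |\Phi|\to1\ \mbox{ as }|x|\to\infty,
\end{equation}
where $F$ is real and $F(1)=0$. It models superfluids, Bose condensates and dark optical solitons. Writing $x=(x_1,x')$, the function $\Phi=1+u(x_1-ct,x')$ solves (\ref{nls}) if
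\begin{equation}\label{tw}
-ic\,\p_1u+\Delta u+F(|1+u|^2)(1+u)=0\quad\mbox{in }\R^N.
\end{equation}
Put $V(s)=\int_s^1F(\tau)\,d\tau$. Then (\ref{tw}) is the Euler--Lagrange equation of the action
$$
E_c(u)=\int|\nabla u|^2+V(|1+u|^2)\,dx+cQ(u),
$$
where $Q$ is the momentum in the direction $x_1$. We say that $u$ has finite energy if $\nabla u\in L^2$ and $V(|1+u|^2)\in L^1$.

\medskip
{\bf Previous results.} Jones, Putterman and Roberts \cite{JPR} predicted that the Gross--Pitaevskii equation ($F(s)=1-s$) has finite energy traveling waves for all speeds below the sound velocity $v_s$. There are none above it \cite{G,M08}. After the partial existence results of \cite{BOS,BGS}, Mari\c s \cite[Theorem 1.1 and Corollary 1.2]{M} covered the whole range $0<c<v_s$ for $N\geq3$. He assumed

\smallskip
(A1) $F\in C[0,\infty)$ is $C^1$ near $1$, $F(1)=0$ and $F'(1)=-1$ (so $v_s=\sqrt2$),

\smallskip\noindent
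together with one of the following conditions for large $s$:

\smallskip
(A2) $|F(s)|\leq Cs^{p_0}$ with $p_0<\frac2{N-2}$; \qquad (A3) $F(s)\leq-Cs^{\al_0}$ with $C,\al_0>0$.

\smallskip\noindent
Baldelli, Bieganowski and Mederski \cite{BBM} weakened (A2) to $|F(s)|=o(s^{2/(N-2)})$ for $N\geq4$, and left the case $N=3$ open. Other variational constructions are given in \cite{CM,Du}. In the plane, the Gross--Pitaevskii equation has traveling waves for almost every subsonic speed by \cite{BR}, and for every subsonic speed by the recent work \cite{GLQW}. We do not consider $N=2$ here.

Our purpose is to find out how much of (A1)--(A3) is really needed.

\medskip
{\bf Main results.} Throughout, $N\geq3$ and $2^*=\frac{2N}{N-2}$. Condition (A1) is replaced by:

\medskip
{\bf H1.} $F$ is continuous on $(0,\infty)$, $F(1)=0$, and $\sqrt s\,F(s)\to0$ as $s\to0$.

\smallskip
{\bf H2.} $v_s^2:=\liminf_{s\to1}4V(s)/(s-1)^2$ belongs to $(0,\infty]$.

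\medskip\noindent
Under (A1) this gives the usual value $v_s=\sqrt2$. For a fixed speed $c$ we set
$$
W(t)=\frac{c^2}4t^2-V(t^2).
$$
At infinity we use either of the following conditions.

\medskip
{\bf H3.} $\displaystyle\limsup_{s\to\infty}\,s^{-N/(N-2)}V(s)\geq0$.

\smallskip
{\bf H4.} There are $\Lambda>0$ and $a<1$ such that $t^{-2^*}W(t)\to\Lambda$ as $t\to\infty$, and $W(t)\geq\Lambda(t-a)^{2^*}$ for large $t$.

\medskip
A {\it traveling wave} will mean a nonzero bounded solution $u\in\D(\R^N)$ of (\ref{tw}) with finite energy. Such a solution belongs to $W^{2,r}_{loc}$ for all $r<\infty$ and tends to $0$ at infinity.

\begin{Theorem}\label{T1}
Assume (H1), (H2) and $0<c<v_s$. If (H3) or (H4) holds, there is a traveling wave of speed $c$ which is axially symmetric about the $x_1$-axis. Its action is bounded by a constant depending only on $N$, $c$ and $\max_{[0,1]}V$.
\end{Theorem}

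Condition (H3) fails only if $V(s)\leq-\Lambda s^{N/(N-2)}$ for some $\Lambda>0$ and {\it all} large $s$. It is one-sided, it involves $V$ rather than $F$, and it need only be checked along a sequence. It follows from (A2), from (A3), from the assumption of \cite{BBM}, and from $V\geq0$.

Condition (H4) holds for every $c$ if $F(s)=\la s^{2/(N-2)}(1+o(s^{-1/2}))$ with $\la>0$. In $\R^3$ the theorem therefore applies to $F(s)=(1-s)+b(1-s)^2$ for every real $b$, including the energy-critical focusing case $b>0$. In every dimension $N\geq3$ it applies to $F(s)=-\ln s$, whose one-dimensional traveling waves were studied in \cite{CF}.

We call $u$ a {\it ground state} if it minimizes $E_c$ in the set $\Co$ of nonzero bounded functions of finite energy satisfying the Pohozaev identity; see (\ref{C}). All traveling waves belong to $\Co$.

\begin{Theorem}\label{T2}
i) Assume (H1), (H2) and $0<c<v_s$. If $\liminf_{s\to\infty}s^{-N/(N-2)}V(s)\geq0$, or if (H4) holds, the wave in Theorem \ref{T1} can be chosen to be a ground state.

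ii) Let $\Lambda>0$ and $a>1$. For every sufficiently small $c>0$ there is a smooth $F$, equal to $1-s$ near $[0,1]$, such that $W(t)-\Lambda(t-a)^{2^*}$ is constant for large $t$ and there is no ground state.
\end{Theorem}

Thus neither the number $0$ in (i) nor the number $1$ in (H4) can be improved for ground states. Part (i) includes (A3), for which no minimizing property was asserted in \cite{M}. When $V$ oscillates across the critical rate, ground states may be lost but more waves appear.

\begin{Theorem}\label{T3}
Assume (H1)--(H3), that $V$ is bounded above, and that
$$\liminf_{s\to\infty}s^{-N/(N-2)}V(s)=-\infty.$$
For every $c\in(0,v_s)$ there is an infinite sequence of axially symmetric traveling waves of speed $c$ whose actions are positive and tend to $0$.
\end{Theorem}

The last result concerns all traveling waves, minimizing or not.

\begin{Theorem}\label{T4}
Let $p>2^*$. There is $c_0\in(0,\sqrt2)$ with the following property. Given $c\in(0,c_0)$ and $E_*>0$, there is $F$ satisfying (A1), equal to $1-s$ on $[0,1]$, with $V(t^2)\sim-Ct^p$ at infinity, such that no traveling wave of speed $c$ satisfies $\int|\nabla u|^2\leq E_*$. If $N\geq4$, one can also require that none satisfies $E_c(u)\leq E_*$.
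\end{Theorem}

For $N\geq4$, Theorem \ref{T1} with its action bound is therefore false for every supercritical exponent. One question remains undecided. We do not know whether (H1) and (H2) alone give a traveling wave of every subsonic speed when no bound on its energy is required. In particular, we do not exclude waves of very large energy in Theorem \ref{T4}.

\medskip
{\bf Notation.} We write $\langle\cdot,\cdot\rangle$ for the real scalar product of $\C$, $|\Om|$ for Lebesgue measure, and $\nabla'$ for the gradient in $x'$. Integrals without a domain are taken over $\R^N$. The space $\D$ is the completion of $C_c^\infty$ for the norm $\|\nabla u\|_{L^2}$. To a function $u$ we associate $\psi=1+u$ and $\rho=|\psi|$. Let
$$
\Xo=\{u\in\D:\rho-1\in L^2\},\qquad \Xo_V=\{u\in\Xo\cap L^\infty: V(\rho^2)\in L^1\},
$$
$$
K(u)=\int|\p_1u|^2,\qquad A(u)=\int|\nabla'u|^2,\qquad \al=\frac{N-3}{N-1},
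$$
$$
P(u)=\al A(u)+K(u)+cQ(u)+\int V(\rho^2).
$$
We set
\begin{equation}\label{C}
\Co=\{u\in\Xo_V\setminus\{0\}:P(u)=0\},\qquad A_c=\inf_\Co A.
\end{equation}
On $\Co$ we have $E_c=\frac2{N-1}A$. Let $f(z)=F(|z|^2)z$ and $f(0)=0$. By (H1), $z\mapsto V(|z|^2)$ is $C^1$ on $\C$, with gradient $-2f$. Finally, let $M(t)=\max_{[1,t]}W$. When $V$ is replaced by another potential $U$, we write $P_U,f_U,W_U,M_U$.

\medskip
{\bf Method and plan of the paper.} We cut off the nonlinearity above an amplitude $L$, take the minimizer provided by \cite{M}, and prove that it does not reach the level $L$. If $F(L^2)\leq-c^2/4$, this is the familiar barrier argument of \cite{F,M08}; compare \cite{BL}. Otherwise there is no barrier. Nor can we use the equation, since we have no pointwise bound on $F$.

Instead, we compare the minimizer with its truncations, in the spirit of De Giorgi and of Giaquinta and Giusti \cite{GG}. This needs estimates that are uniform in $L$. They are delicate for $N=3$, where $P$ contains no transverse derivatives.

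Sections 2 and 3 set up the problem and its approximations. Section 4 contains the uniform energy estimates. Section 5 bounds the amplitude and treats (H3). Section 6 treats critical growth by the method of Brezis and Nirenberg \cite{BN}; as in \cite{T}, the nonzero background is what lowers the level of a concentrating bubble. Theorem \ref{T4} is proved in Section 7.

\section{The variational framework}

Fix a real function $g\in C_c^\infty(\C)$ such that $g(z)=\arg(1+z)-{\rm Im}\,z$ for $|z|\leq\frac14$, and put
$$
q_j(u)=\langle i\p_ju,u\rangle+\p_j(g(u)).
$$
Where $|u|\leq\frac14$ we have $\psi=\rho e^{i\theta}$ and $q_j=-(\rho^2-1)\p_j\theta$. Hence
\begin{equation}\label{q}
|q_j|\leq C|u||\p_ju|\ \mbox{ everywhere},\qquad |q_j|\leq\frac{|\rho^2-1|}\rho|\p_ju|\ \mbox{ where }|u|\leq\tfrac14.
\end{equation}
Thus $q_j\in L^1$ for $u\in\Xo$. Since $g(u)\in\D$, the quantity $Q(u)=\int q_1(u)$ is the momentum of \cite[Definition 2.4]{M}. By the proof of \cite[Corollary 2.6]{M},
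\begin{equation}\label{dQ}
Q(u)-Q(v)=\int\langle i\p_1(u+v),u-v\rangle\qquad\mbox{if }u,v\in\Xo,\ u-v\in H^1.
\end{equation}

The next identities are classical (see \cite{M08}). We check them under our weaker hypotheses.

\begin{Lemma}\label{poh}
Assume (H1) and (H2). Every traveling wave $u$ belongs to $\Co$ and satisfies $K(u)=A(u)+\int V(\rho^2)$.
\end{Lemma}

\pf Since $u\to0$ at infinity, (H2) gives $u\in\Xo_V$. Let $\ell=|\nabla u|^2+cq_1+V(\rho^2)$ and
$$
T_{jk}=2\langle\p_ju,\p_ku\rangle+c\,\de_{k1}q_j-\de_{jk}\ell\ \in L^1.
$$
Then $\sum_k\p_kT_{jk}=2\langle\p_ju,\Delta u-ic\p_1u+f(\psi)\rangle=0$. Testing with $x_j$ times a cut-off function at a scale tending to infinity gives $\int T_{jj}=0$. The case $j=1$ is the stated identity, and the sum over $j\geq2$ gives $P(u)=0$. \qed

For $\la>0$ let $v^\la(x)=v(x_1/\la,x')$. Then $A(v^\la)=\la A(v)$ and
\begin{equation}\label{dil}
P(v^\la)=\al\la A(v)+\la^{-1}K(v)+cQ(v)+\la\int V(|1+v|^2).
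\end{equation}
Letting $\la$ decrease from $1$ to $0$, we see that
\begin{equation}\label{proj}
\mbox{if $v\in\Xo_V$ and $P(v)<0$, then $v^\la\in\Co$ for some $\la\in(0,1)$.}
\end{equation}

The vortex rings $v_R$ constructed in \cite[Lemma 4.4]{M} have compact support and satisfy $|1+v_R|\leq1$, with equality outside a set of measure $O(R^{N-2})$. Moreover $\int|\nabla v_R|^2=O(R^{N-2}\ln R)$ and $Q(v_R)\leq-C^{-1}R^{N-1}$ for large $R$. So $P(v_R)<0$ for large $R$, and (\ref{proj}) yields
\begin{equation}\label{ring}
v_*\in\Co,\qquad|1+v_*|\leq1,\qquad A(v_*)\leq C\big(N,c,\max_{[0,1]}V\big).
\end{equation}

Next apply the sharp Sobolev inequality \cite{Au,Ta} to $u^\la$, with $\la$ chosen so that $K(u^\la)=A(u^\la)/(N-1)$. Using also the weighted arithmetic--geometric mean inequality, we get
\begin{equation}\label{sob}
\int|u|^{2^*}\leq C_NK(u)^{\frac1{N-2}}A(u)^{\frac{N-1}{N-2}}\leq\gamma A(u)^{\frac2{N-2}}\big(K(u)+\al A(u)\big),\qquad u\in\D.
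\end{equation}
The constants $C_N$ and $\gamma$ are such that both inequalities are equalities for the multiples of $(1+|x|^2)^{-(N-2)/2}$.

\begin{Lemma}\label{trunc}
Let $U$ be a continuous potential, and let $u\in\Xo\cap L^\infty$ satisfy $U(\rho^2)\in L^1$. Given $\tau>1$, define $v$ by $1+v=\psi\min(1,\tau/\rho)$, and let $h=(\rho-\tau)_+$. Then $v\in\Xo$, $d:=A(u)-A(v)\geq A(h)$, and for all $\la>0$
$$
P_U(u^\la)-P_U(v^\la)\geq\al\la d+\la^{-1}K(h)-\la\int_{\{\rho>\tau\}}\big(W_U(\rho)-W_U(\tau)\big).
$$
\end{Lemma}

\pf The set $\{\rho>\tau\}$ has finite measure, so $u-v\in H^1$ and $v\in\Xo$. On this set write $\psi=\rho e$ and $\vartheta_j=\langle ie,\p_je\rangle$. There we have
$$
|\p_ju|^2-|\p_jv|^2=|\p_j\rho|^2+(\rho^2-\tau^2)\vartheta_j^2 .
$$
By (\ref{dQ}), $Q(u)-Q(v)=-\int_{\{\rho>\tau\}}(\rho^2-\tau^2)\vartheta_1$. Insert these formulas in (\ref{dil}) and use $\la^{-1}\vartheta_1^2-c\vartheta_1\geq-\la c^2/4$. \qed

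\section{An approximation procedure}

In Sections 3--6 we assume (H1), (H2) and $0<c<v_s$. Fix $c_1\in(c,v_s)$, then $\kappa\in(0,1)$ with $c<(1-\kappa)c_1$. Then fix $\de\in(0,\frac18]$ so small that
\begin{equation}\label{delta}
c\leq(1-\kappa)(1-\de)c_1,\qquad(1-\de)^{-6}\leq1+\kappa,\qquad V(s)\geq\frac{c_1^2}4(s-1)^2\ \mbox{ for }|s-1|\leq3\de.
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We first regularize $V$ near $1$ and near $0$:
$$
V_n(s)=V(s)-\chi(n(s-1))\Big(V(s)-\frac{c_1^2}4(s-1)^2\Big)-\chi(n\sqrt s)\Big(V(s)-\min_{[0,4/n^2]}V\Big).
$$
The derivative of $t\mapsto V(t^2)$ is continuous and vanishes at $0$ and at $1$. Therefore $V_n(t^2)-V(t^2)\to0$ in $C^1[0,\infty)$. Fix $n_0$ so large that, for $n\geq n_0$, we have $V-1\leq V_n\leq V$ and the two corrections are supported in $\{|s-1|\leq3\de\}$ and in $[0,\frac12]$, respectively.

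Next let $L\geq4$ and $G=F(L^2)+c^2/4$. Define $V_{n,L}=V_n$ on $[0,L^2]$ and
$$
-V_{n,L}'(s)=-\frac{c^2}4+G\,\big(1-(1+|G|)(s-L^2)\big)_+\qquad\mbox{for }s\geq L^2.
$$
Given a sequence $L_j\geq4$ increasing to infinity, let $\Uo=\{V_{n,L_j}:n\geq n_0,\ j\geq1\}$. The following properties of $U=V_{n,L}\in\Uo$ are immediate.

\smallskip
(U1) $U(s)\geq\frac{c_1^2}4(s-1)^2$ for $|s-1|\leq3\de$, and $U$ is bounded on $[0,4]$ uniformly over $\Uo$.

(U2) $U\leq V$ on $[0,L^2]$.

(U3) Every sequence in $\Uo$ has a subsequence along which $U(|z|^2)$ converges in $C^1_{loc}(\C)$.

(U4) $0<M_U(t)\leq M(\min(t,L))+2$ for $t\geq1$. If $F(L^2)\leq-c^2/4$, then $M_U$ is constant on $[L,\infty)$.

\smallskip
The function $-U'$ is bounded and continuous on $[0,\infty)$, and equals $-\frac{c_1^2}2(s-1)$ near $1$. After a dilation of the space variable it satisfies (A1) and (A2), and $c$ is subsonic for it. We may thus use the following result, which collects Lemmas 4.8(i) and 5.5, Theorems 5.3 and 6.2, and Propositions 5.6, 6.5 and 7.1 of \cite{M}.

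\begin{Theorem}[Mari\c s]\label{maris}
For each $U\in\Uo$ there is an axially symmetric traveling wave $u=u_U$ of speed $c$ for the potential $U$, with the following property. If $v\in\Xo\setminus\{0\}$ and $P_U(v)\leq0$, then $A(v)\geq A(u)$, and the inequality is strict if $P_U(v)<0$.
\end{Theorem}

We use minimality in two forms. The first is
\begin{equation}\label{min}
v\in\Xo,\quad A(v)\leq A(u_U)\quad\Longrightarrow\quad P_U(v)\geq0.
\end{equation}
The second follows from (U2): for $U=V_{n,L}$,
\begin{equation}\label{comp}
v\in\Co,\quad|1+v|\leq L\quad\Longrightarrow\quad A(u_U)\leq A(v).
\end{equation}
In particular $A(u_U)\leq A(v_*)$.

\section{Uniform energy estimates}

In Sections 4 and 5, constants may depend on the family $\Uo$ but not on its element $U$. For $u=u_U$ we abbreviate $A=A(u)$, $K=K(u)$, $Q=Q(u)$, and we set
$$
\Om=\{|u|>\de\},\qquad m=\int_\Om|u|^2,\qquad D=\int_{\R^N\setminus\Om}|\p_1u|^2+U(\rho^2).
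$$
Outside $\Om$, (U1) gives $|\p_1u|^2+U(\rho^2)\geq c_1|\rho^2-1||\p_1u|$. By (\ref{q}) and (\ref{delta}) it follows that
\begin{equation}\label{low}
c|Q|\leq(1-\kappa)D+C\sqrt{Km}.
\end{equation}

\begin{Lemma}\label{L41}
We have $K+D\leq C(A+m)$.
\end{Lemma}

\pf We test minimality with a function from which the small values of $u$ have been removed. Let $\beta=(1-\de)^{-1}$. Let $\zeta(r)$ equal $0$ on $[0,\de]$, $\beta(r-\de)$ on $[\de,1]$, and $r$ on $[1,\infty)$. The map $z\mapsto\zeta(|z|)z/|z|$ is $\beta$-Lipschitz. Hence $v=\zeta(|u|)u/|u|$ belongs to $H^1$, vanishes outside $\Om$, and satisfies
$$
A(v)\leq\beta^2A,\qquad K(v)\leq\beta^2\int_\Om|\p_1u|^2,\qquad|Q(v)|\leq C\sqrt{Km}.
$$
Since $v=u$ where $|u|\geq1$, (U1) gives $\int U(|1+v|^2)\leq\int_\Om U(\rho^2)+Cm$.

Put $B=\al A+\int_\Om\big(|\p_1u|^2+U(\rho^2)\big)$ and $\la=\beta^{-2}$. Then $A(v^\la)\leq A$. By (\ref{min}), (\ref{dil}) and $\beta^6\leq1+\kappa$,
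$$
0\leq\beta^2P_U(v^\la)\leq B+\kappa(A+K)+C(\sqrt{Km}+m).
$$
On the other hand, $P_U(u)=0$ and (\ref{low}) give $B=-D-cQ\leq-\kappa D+C\sqrt{Km}$. Therefore
\begin{equation}\label{D}
D\leq A+K+C(\sqrt{Km}+m).
\end{equation}
The two identities of Lemma \ref{poh} imply $2K=(1-\al)A-cQ$. Using (\ref{low}) and (\ref{D}) we find
$$2K\leq2A+K+C(\sqrt{Km}+m).$$
Thus $K\leq C(A+m)$, and (\ref{D}) gives the bound on $D$. \qed

\begin{Proposition}\label{P42}
We have $K\leq CA$ and $A+K+D\leq C$.
\end{Proposition}

\pf We know that $A\leq C$. By (\ref{sob}),
\begin{equation}\label{m}
m\leq CK^{\frac1{N-2}}A^{\frac{N-1}{N-2}}.
\end{equation}
In view of Lemma \ref{L41}, it is enough to prove $K\leq CA$.

\smallskip
{\it The case $N\geq4$.} By Young's inequality, $m\leq\e K+C_\e A^{\frac{N-1}{N-3}}$ for every $\e>0$. The claim follows from Lemma \ref{L41}.

\smallskip
{\it The case $N=3$.} Suppose that $K_k/A_k\to\infty$ along a sequence $U_k\in\Uo$. By (U3) we may assume that $U_k\to U_\infty$ and $f_{U_k}\to f_\infty$ locally uniformly. The contradiction will come from the fact that one-dimensional waves cannot be small. This fact is also the basis of \cite[Lemma 6.4]{M}.

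{\it Step 1. Rescaling.} Lemma \ref{L41} and (\ref{m}) give $K_k\leq Cm_k$ and $D_k\leq CK_k$ for large $k$. Let $w_k(x)=u_{U_k}(x_1,\sqrt{K_k}\,x')$. Then
$$
K(w_k)=1,\qquad A(w_k)=A_k\leq C,\qquad\int_{\{|w_k|>\de\}}|w_k|^2\geq C^{-1},\qquad\int|w_k|^6\leq\gamma A_k^2.
$$
By H\"older's inequality, $|\{|w_k|>\de\}|\geq C^{-1}$. Hence $A_k\geq C^{-1}$, and so $K_k\to\infty$.

By Lieb's translation lemma \cite[Lemma 2.2]{BrL}, after translations a subsequence of $(w_k)$ converges weakly in $\D$ and almost everywhere to some $w\neq0$. Put $\psi_k=1+w_k$ and $\psi=1+w$. The bound $D_k\leq CK_k$, (U1) and Fatou's lemma give $|\psi|-1\in L^2(\{|w|<\de\})$. Since $w\in L^6$, we conclude that $|\psi|-1\in H^1(\R^3)$.

{\it Step 2. The limit equation.} We have
$$
\p_1^2\psi_k+K_k^{-1}\Delta_{x'}\psi_k-ic\p_1\psi_k+f_{U_k}(\psi_k)=0.
$$
There is no integral bound on the last term, so we test with $\chi(|\psi_k|/t)\varphi$, where $t>0$ and $\varphi\in C_c^\infty$. The transverse term is $O(1/K_k)$. The term in which $\p_1$ falls on $\chi$ is at most $Ct^{-1}\|\varphi\|_\infty$, because $K(w_k)=1$. Letting $k\to\infty$ we obtain
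\begin{equation}\label{ren}
\left|\int\chi(|\psi|/t)\Big(\langle\p_1\psi,\p_1\varphi\rangle+\langle ic\p_1\psi-f_\infty(\psi),\varphi\rangle\Big)\right|\leq\frac Ct\|\varphi\|_\infty.
\end{equation}
No transverse derivative appears here. By approximation, (\ref{ren}) therefore holds for $\varphi=\varphi_0(x_1)b(x')$, with $\varphi_0\in C_c^\infty(\R)$ and $b$ real, bounded, measurable and of bounded support.

For almost every $x'$ we have $w(\cdot,x')\in L^6(\R)$ and $\p_1w(\cdot,x')\in L^2(\R)$. Thus $w(\cdot,x')$ is bounded and tends to $0$ at $\pm\infty$. Choose $b$ supported in $\{x':\sup|\psi(\cdot,x')|\leq t_0\}$ and let $t\to\infty$. Since $t_0$ and $b$ are arbitrary, and a countable dense set of functions $\varphi_0$ suffices, we get
$$
\psi''-ic\psi'+f_\infty(\psi)=0\qquad\mbox{on almost every line parallel to the $x_1$-axis.}
$$

{\it Step 3. Conclusion.} On such a line put $s=|\psi|^2$. The quantities $|\psi'|^2-U_\infty(s)$ and $\langle i\psi,\psi'\rangle-\frac c2(s-1)$ are constant. They are zero by the behavior at infinity. Consequently
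$$
(s')^2=4sU_\infty(s)-c^2(s-1)^2.
$$
By (U1) and (\ref{delta}), the right-hand side is positive and bounded for $0<|s-1|\leq\de$. If $s\not\equiv1$, the maximum of $|s-1|$ must therefore exceed $\de$. Moreover, $\de/2\leq|s-1|\leq\de$ on an interval whose length is bounded below independently of the line.

Thus $\Gamma(x')=\|\,|\psi(\cdot,x')|-1\|_{L^2(\R)}$ takes its values in $\{0\}\cup[\Gamma_0,\infty)$ for some $\Gamma_0>0$. But $\Gamma\in H^1(\R^2)$. Hence $\min(\Gamma,\Gamma_0)$ is an $H^1$ function with at most two values, and it must vanish. So $s\equiv1$ and $|\psi'|^2=U_\infty(1)=0$ on almost every line. This gives $w=0$, a contradiction. \qed

\section{The amplitude of minimizers}

For $u=u_U$ and $t>1$ let
$$
\Om_t=\{\rho>t\},\qquad\mu(t)=|\Om_t|,\qquad h_t=(\rho-t)_+,\qquad S=\max\rho.
$$
Proposition \ref{P42} and Sobolev's inequality give
\begin{equation}\label{mu}
t^{2^*}\mu(t)\leq I(t):=\int_{\Om_t}\rho^{2^*}\leq C\qquad\mbox{for }t\geq2.
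\end{equation}

\begin{Lemma}\label{cacc}
Let $R(t)=\int_{\Om_t}\big(M_U(\rho)-M_U(t)\big)$. For all $t>1$,
$$
K(h_t)+\al A(h_t)\leq R(t)\qquad\mbox{and}\qquad\int|\nabla h_t|^2\leq CR(t).
$$
\end{Lemma}

\pf Since $W_U'(1)>0$, there is $\tau\in(1,t]$ with $W_U(\tau)=M_U(t)$. Then $W_U(\rho)\leq W_U(\tau)$ where $\tau<\rho\leq t$. Hence $\int_{\Om_\tau}(W_U(\rho)-W_U(\tau))\leq R(t)$.

Let $v$ and $d$ be as in Lemma \ref{trunc}, so that $A(h_t)\leq d\leq A$. If $1\leq\la\leq1+d/A$, then $A(v^\la)=\la(A-d)\leq A$. By (\ref{min}) and Lemma \ref{trunc},
\begin{equation}\label{key}
\al\la d+\la^{-1}K(h_t)\leq\la R(t)+P_U(u^\la).
\end{equation}
The choice $\la=1$ gives the first assertion, which implies the second if $N\geq4$.

If $N=3$, Lemma \ref{poh} and (\ref{dil}) give
$$
P_U(u^\la)=(\la-1)\Big(\frac{\la-1}\la K-A\Big).
$$
By Proposition \ref{P42} there is $\e\in(0,1]$, independent of $U$, with $\e K\leq A/2$. For $\la=1+\e d/A\leq2$ we get $P_U(u^\la)\leq-\e d/2$. Then (\ref{key}) yields $\e d+K(h_t)\leq4R(t)$. \qed

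\begin{Lemma}\label{amp}
If $S\geq4$, then $S^{2^*}\leq C\,M_U(S)\,I(S/2)^{2/N}$.
\end{Lemma}

\pf We have $R(t)\leq M_U(S)\mu(t)$. By Lemma \ref{cacc} and Sobolev's inequality,
$$
\mu(t')\leq\frac{(CM_U(S))^{2^*/2}}{(t'-t)^{2^*}}\,\mu(t)^{2^*/2}\qquad\mbox{for }t'>t>1.
$$
Since $2^*/2>1$, Stampacchia's iteration lemma \cite[Lemme 4.1]{St} shows that $\mu$ vanishes at $t+CM_U(S)^{1/2}\mu(t)^{1/N}$. Taking $t=S/2$ gives $S\leq CM_U(S)^{1/2}\mu(S/2)^{1/N}$. We conclude by (\ref{mu}) and the identity $2+2\cdot2^*/N=2^*$. \qed

\begin{Lemma}\label{limit}
Let $U_k=V_{n_k,L_{j_k}}$ with $n_k\to\infty$, and let $u_k=u_{U_k}$. Assume that $|1+u_k|\leq\min(S_0,L_{j_k})$ for some fixed $S_0$. After translations along the axis, a subsequence of $(u_k)$ converges in $C^1_{loc}$ to an axially symmetric traveling wave $u$ for the potential $V$, and $A(u)\leq\liminf A(u_k)$.
\end{Lemma}

\pf The functions $f_{U_k}(1+u_k)$ are uniformly bounded, and $f_{U_k}(1+u_k)-f(1+u_k)\to0$ uniformly. By elliptic regularity, $(u_k)$ is bounded in $C^{1,1/2}(\R^N)$.

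There is a point $x_k$ with $|u_k(x_k)|>\de$. Otherwise $m=0$, and (\ref{low}) would give $P_{U_k}(u_k)\geq\kappa K(u_k)>0$. We translate so that $x_k=(0,x_k')$. By symmetry, $|u_k|>\de/2$ in a tube of fixed width around the sphere $\{x_1=0,\ |x'|=|x_k'|\}$. As $(u_k)$ is bounded in $L^{2^*}$, the sequence $(x_k')$ is bounded.

A subsequence therefore converges to a nonzero, bounded, axially symmetric solution $u\in\D$ of (\ref{tw}). By Fatou's lemma and the bound on $D$, $V(\rho^2)$ is integrable on $\{|u|<\de\}$. The complement of this set has finite measure, so $u$ has finite energy. The last assertion is weak lower semicontinuity. \qed

\begin{Proposition}\label{P54}
Assume (H3). For arbitrarily large $L$ there is an axially symmetric traveling wave $u$ with $|1+u|\leq L$ which minimizes $E_c$ in $\{v\in\Co:|1+v|\leq L\}$.
\end{Proposition}

\pf Suppose first that $F(L_j^2)\leq-c^2/4$ along a sequence $L_j\to\infty$, and build $\Uo$ with this sequence. For $U=V_{n,L_j}$, (U4) gives $R(L_j)=0$. By Lemma \ref{cacc}, $S\leq L_j$.

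In the opposite case $W$ is increasing on some interval $[t_0,\infty)$. Then $M(t)\leq\max(M(t_0),W(t))$ for $t\geq t_0$. By (H3) there is a sequence $L_j\to\infty$ with $M(L_j)/L_j^{2^*}\to0$; we build $\Uo$ with it. For $U=V_{n,L_j}$, Lemma \ref{amp}, (\ref{mu}) and (U4) show that $S<4$ or $S^{2^*}\leq C(M(L_j)+2)$. Here $C$ is independent of $n$ and $j$. So again $S\leq L_j$ for all large $j$ and all $n\geq n_0$.

In both cases, fix a large $j$ and let $n\to\infty$. The conclusion follows from Lemmas \ref{limit} and \ref{poh} and from (\ref{comp}). \qed

Together with (\ref{ring}), this proves Theorem \ref{T1} under (H3).

\medskip
\noindent{\it Proof of Theorem \ref{T3}.} Traveling waves have positive action. By Proposition \ref{P54} it is enough to show that $A_c=0$.

Let $v(x)=(t-1)\chi(|x|/r)$, with $t>1$ and $V(t^2)<0$. This function is real, so $Q(v)=0$. As $V$ is bounded above,
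$$
A(v)\leq Ct^2r^{N-2},\qquad P(v)\leq Ct^2r^{N-2}+Cr^N-C^{-1}r^N|V(t^2)|.
$$
Take $r^2=C_1t^2/|V(t^2)|$ with $C_1$ large, and let $t\to\infty$ along a sequence for which $t^{-2^*}V(t^2)\to-\infty$. Then eventually $P(v)<0$, while $A(v)\leq C(t^{2^*}/|V(t^2)|)^{(N-2)/2}\to0$. By (\ref{proj}), $A_c=0$. \qed

\section{The critical case}

Given $\Lambda>0$, define $A^*=(\Lambda\gamma)^{-(N-2)/2}$, with $\gamma$ as in (\ref{sob}).

\begin{Proposition}\label{P61}
Assume that $\limsup_{t\to\infty}t^{-2^*}W(t)\leq\Lambda$ and $A_c<A^*$. Then there is an axially symmetric traveling wave which is a ground state.
\end{Proposition}

\pf Choose $v_0\in\Co$ with $A(v_0)<A^*$, and $\Lambda'>\Lambda$ with $\nu:=\Lambda'\gamma A(v_0)^{2/(N-2)}<1$. Take $L_j=j+3$ and $U=V_{j,L_j}$, with $j$ large. By (\ref{comp}), the function $u=u_U$ satisfies $A(h_t)\leq A(u)\leq A(v_0)$.

By (U4) and the assumption on $W$, there is $C$, independent of $j$, such that
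$$
M_U(r)\leq\Lambda'(r-t)^{2^*}+Ct^{2^*}\qquad\mbox{for }r\geq t\geq1.
$$
Lemma \ref{cacc} and (\ref{sob}) then give
$$
K(h_t)+\al A(h_t)\leq\nu\big(K(h_t)+\al A(h_t)\big)+Ct^{2^*}\mu(t).
$$
Using (\ref{sob}) once more, we get $\int h_t^{2^*}\leq Ct^{2^*}\mu(t)$. Hence $I(t)\leq C_1t^{2^*}\mu(t)$ for $t\geq2$, with a constant $C_1\geq1$.

We now use the hole-filling device. Let $b^{2^*}=2C_1$. Splitting $\Om_t$ at the level $bt$, we have
$$t^{2^*}\mu(t)\leq I(t)-I(bt)+b^{-2^*}I(t).$$
Therefore $I(bt)\leq\big(1-\frac1{2C_1}\big)I(t)$. By (\ref{mu}), $I(t)\to0$ as $t\to\infty$, uniformly in $j$.

On the other hand $M_U(S)\leq CS^{2^*}$. So Lemma \ref{amp} gives $I(S/2)\geq C^{-1}$ whenever $S\geq4$. It follows that $S$ is bounded independently of $j$, and Lemma \ref{limit} applies as $j\to\infty$. Every $v\in\Co$ is bounded, so (\ref{comp}) shows that the limiting wave $u$ satisfies $A(u)\leq A(v)$. Since $u\in\Co$, it is a ground state. \qed

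\begin{Lemma}\label{bubble}
Assume that $W(t)\geq\Lambda(t-a)^{2^*}$ for some real $a$ and all large $t$. Then $A_c\leq A^*$. If $a<1$, then $A_c<A^*$.
\end{Lemma}

\pf Let $Y$ be the positive multiple of $(1+|x|^2)^{-(N-2)/2}$ with $A(Y)=A^*$. Equality in (\ref{sob}) gives $K(Y)+\al A(Y)=\Lambda\int Y^{2^*}$. Put $Y_\e(x)=\e^{-(N-2)/2}Y(x/\e)$. For fixed $\beta\geq1$ and $b>0$, let $h=(\beta Y_\e-b)_+$. The support of $h$ is a ball $B$ whose radius $r$ is of order $\sqrt\e$. By scaling,
\begin{equation}\label{Y}
\int_{\R^N\setminus B}|\nabla'Y_\e|^2\geq C^{-1}\e^{\frac{N-2}2},\qquad\int_BY_\e^{2^*-1}\geq C^{-1}\e^{\frac{N-2}2},\qquad\int_{\R^N\setminus B}Y_\e^{2^*}\leq C\e^{\frac N2}.
\end{equation}
Define $v\in\Xo_V$ by
$$
1+v=(1+h)e^{i\theta},\qquad\theta=\frac c2\,x_1\,\chi(|x|/r).
$$
We have $\nabla\theta=(\frac c2,0,\dots,0)$ on $B$. Outside $B$ we have $h=0$, and $\nabla\theta$ is bounded and supported in $2B$. Thus, for small $\e$,
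$$
A(v)\leq A(h)+C\e^{N/2}<\beta^2A^*.
$$
Moreover $Q(v)=-\int((1+h)^2-1)\p_1\theta$, and $W(t)\geq\Lambda(t-a)_+^{2^*}-C$ for all $t\geq1$. Hence
\begin{align*}
P(v)&\leq K(h)+\al A(h)-\int_BW(1+h)+C\e^{N/2}\\
&\leq\beta^2\Lambda\int Y^{2^*}-\Lambda\int_B(\beta Y_\e+1-b-a)_+^{2^*}+C\e^{N/2}.
\end{align*}

If $\beta>1$, the last integral tends to $\beta^{2^*}\int Y^{2^*}$ as $\e\to0$. So $P(v)<0$ for small $\e$, and $A_c<\beta^2A^*$ by (\ref{proj}). Letting $\beta\to1$ gives $A_c\leq A^*$.

If $a<1$, take $\beta=1$ and $b=(1-a)/2$. The last integrand is then at least $Y_\e^{2^*}+2^*bY_\e^{2^*-1}$. By (\ref{Y}), $P(v)\leq-C^{-1}\e^{(N-2)/2}+C\e^{N/2}<0$ for small $\e$. So $A_c<A(v)<A^*$. \qed

\noindent{\it Proof of Theorem \ref{T2}(i), and end of the proof of Theorem \ref{T1}.} Under (H4), combine Lemma \ref{bubble} and Proposition \ref{P61}. If $\liminf s^{-N/(N-2)}V(s)\geq0$, apply Proposition \ref{P61} with $\Lambda$ so small that $A^*>A_c$. The bound on the action follows from (\ref{ring}). \qed

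\noindent{\it Proof of Theorem \ref{T2}(ii).} Define the continuous potential $U$ by
$$
U(t^2)=\tfrac12\big(\min(t,a)^2-1\big)^2+\tfrac{c^2}4(t^2-a^2)_+-\Lambda(t-a)_+^{2^*}.
$$
Choose a smooth $V\geq U$ which equals $U$ outside a small neighborhood of $a^2$, and let $F=-V'$. Then $F$ and $W$ have the stated form, and $A_c\leq A^*$ by Lemma \ref{bubble}. It remains to show that, for small $c$, no $u\in\Co$ satisfies $A(u)\leq A^*$.

Suppose there is one. Apply Lemma \ref{trunc} with $\tau=a$ and $\la=1$. Since $W_U(\rho)-W_U(a)=\Lambda h^{2^*}$ on $\{\rho>a\}$ and $A(h)\leq A^*$, inequality (\ref{sob}) gives
$$
0=P(u)\geq P_U(u)\geq P_U(v)+K(h)+\al A(h)-\Lambda\int h^{2^*}\geq P_U(v).
$$
Here $P_U(v)=J+cQ(v)$, where $J=K(v)+\al A(v)+\frac12\int(|1+v|^2-1)^2$. We have $J>0$, because $u\neq0$ implies $v\neq0$. By (\ref{q}), (\ref{sob}) and $A(v)\leq A^*$,
$$
|Q(v)|\leq C\Big(J+\int|v|^{2^*}\Big)\leq C(N,\Lambda)\,J.
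$$
So $P_U(v)>0$ if $c$ is small, a contradiction. \qed

\section{The supercritical case}

We now prove Theorem \ref{T4}. Fix $p>2^*$. For $\e\in(0,1)$ define
$$
V_\e(t^2)=V_0(t^2)-\frac4p\,\e^{2-p}(t-1)_+^p,\qquad
V_0(t^2)=\begin{cases}\frac12(t^2-1)^2&\mbox{if }t\leq1,\\ 2(t-1)^2&\mbox{if }t\geq1.\end{cases}
$$
Then $F_\e=-V_\e'$ satisfies (A1) and equals $1-s$ on $[0,1]$. For $t\geq1$ we have
$$tF_\e(t^2)=-2(t-1)+2\e^{2-p}(t-1)^{p-1}.$$
This is negative only for $t<1+\e$, so
\begin{equation}\label{press}
sF_\e(s)\geq s(1-s)_+-4\e\qquad\mbox{for all }s\geq0.
\end{equation}
We set $e_0(u)=|\nabla u|^2+V_0(\rho^2)$ and $E_0(u)=\int e_0(u)$.

The idea is the following. The Pohozaev identities force the momentum of a wave to be negative, whereas (\ref{press}) forces it to be nonnegative in the limit $\e\to0$.

\begin{Lemma}\label{L71}
There are $c_0,\sigma,C>0$, depending only on $N$ and $p$, such that every traveling wave $u$ for $V_\e$ with speed $c\in(0,c_0)$ satisfies
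\begin{equation}\label{neg}
-cQ(u)\geq2\sigma E_0(u),\qquad c|q_1(u)|\leq\sigma e_0(u)\ \mbox{ where }|u|\leq\tfrac14,
\end{equation}
\begin{equation}\label{bds}
\int(\rho-1)_+^p\leq C\e^{p-2}E_0(u),\qquad C^{-1}\leq E_0(u)\leq C\int|u|^{2^*}.
\end{equation}
\end{Lemma}

\pf Let $y=(\rho-1)_+$, and test (\ref{tw}) with $y\psi/\rho\in H^1$. Where $y>0$ we have $\langle\nabla\psi,\nabla(y\psi/\rho)\rangle\leq|\nabla\psi|^2$. Hence
$$
2\e^{2-p}\int y^p\leq\int|\nabla\psi|^2+cy|\p_1\psi|+2y^2\leq(1+c)E_0(u).
$$
This is the first bound in (\ref{bds}). The two identities of Lemma \ref{poh} combine to give
$$
-(N-1)cQ(u)=(N-2)\int|\nabla u|^2+N\int V_\e(\rho^2)\geq(N-2)\Big(1-\frac{2^*(1+c)}p\Big)E_0(u).
$$
Since $p>2^*$, the first inequality in (\ref{neg}) follows for small $c$. The second follows from (\ref{q}) after decreasing $c_0$.

Together they give
$$
\sigma E_0(u)\leq c\int_{\{|u|>1/4\}}|q_1|\leq CE_0(u)^{1/2}\Big(\int|u|^{2^*}\Big)^{1/2}.
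$$
So $E_0(u)\leq C\int|u|^{2^*}\leq CE_0(u)^{2^*/2}$, which completes the proof of (\ref{bds}). \qed

The next proof evaluates Fourier transforms near the origin, a device introduced in this context by Gravejat \cite{G}.

\begin{Lemma}\label{L72}
Let $c\in(0,c_0)$ and $\e_k\to0$. Let $u_k$ be traveling waves of speed $c$ for $V_{\e_k}$, with $E_0(u_k)$ bounded. If $u_k\rightharpoonup u$ in $\D$, then $u\in\Xo$ and $Q(u)\geq0$.
\end{Lemma}

\pf By Fatou's lemma and (\ref{bds}), $u\in\Xo$ and $\rho\leq1$. Thus $\eta=\rho^2-1$ is nonpositive and belongs to $L^2$. Put $q=(q_1,\dots,q_N)\in L^1$ and $\Theta={\rm Im}\,u+g(u)\in\D$. Then $\langle i\psi,\nabla\psi\rangle=\nabla\Theta-q$.

Taking the scalar product of the equation for $\psi_k=1+u_k$ with $i\psi_k$ and with $\psi_k$, we get
$$
{\rm div}\langle i\psi_k,\nabla\psi_k\rangle=\frac c2\p_1|\psi_k|^2,\qquad
c\langle i\psi_k,\p_1\psi_k\rangle+|\psi_k|^2F_{\e_k}(|\psi_k|^2)=|\nabla\psi_k|^2-\frac12\Delta|\psi_k|^2.
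$$
Along a subsequence, $|\nabla\psi_k|^2$ converges weakly to a finite measure $\nu$. We pass to the limit, using (\ref{press}) and $\rho^2(1-\rho^2)=|\eta|-\eta^2$. In the sense of distributions,
\begin{equation}\label{two}
\Delta\Theta={\rm div}\,q+\frac c2\p_1\eta,\qquad c\,\p_1\Theta+|\eta|\leq\nu+cq_1+\eta^2-\frac12\Delta\eta.
\end{equation}

The Schwartz function $\phi(x)=\exp\big(-\frac1{2N}\sqrt{1+|x|^2}\big)$ satisfies $|\Delta\phi|\leq\phi$. Let $Z=\p_1(\Theta*\phi)$. Convolving the inequality in (\ref{two}) with $\phi$ gives
$$
cZ+\tfrac12|\eta|*\phi\leq(\nu+cq_1+\eta^2)*\phi\ \in L^1.
$$
Since $\Theta\in L^{2^*}$, the function $\Theta*\phi$ tends to $0$ at infinity. So the improper integral of $Z$ on each line parallel to the $x_1$-axis is zero. Integrating the last inequality on these lines and then in $x'$, we find that $\eta\in L^1$. The same inequality shows that $Z_+\in L^1$. Hence $Z\in L^1$ and $\int Z=0$.

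The equation in (\ref{two}) now gives an identity between continuous functions:
$$
|\xi|^2\widehat Z(\xi)=\xi_1\Big(\xi\cdot\widehat q(\xi)+\frac c2\xi_1\widehat\eta(\xi)\Big)\widehat\phi(\xi).
$$
Take $\xi=(t,0)$, divide by $t^2$ and let $t\to0$. We obtain $Q(u)=-\frac c2\int\eta\geq0$. \qed

\noindent{\it Proof of Theorem \ref{T4}.} Fix $c\in(0,c_0)$. We show that $F_\e$ has the required property for small $\e$. If not, there are $\e_k\to0$ and traveling waves $u_k$ for $V_{\e_k}$ such that either $\|\nabla u_k\|_{L^2}$ is bounded, or $N\geq4$ and $A(u_k)$ is bounded. In both cases (\ref{bds}) and (\ref{sob}) show that $E_0(u_k)$ is bounded.

We isolate the places where $u_k$ concentrates, as in \cite{L}. The functions $h_k=(|u_k|-\frac18)_+$ are bounded in $H^1$, and $|u_k|^2\leq Ch_k^{2+4/N}$ where $|u_k|>\frac14$. Tile $\R^N$ by unit cubes $T$. On each of them,
$$
\int_Th_k^{2+4/N}\leq C\|h_k\|_{L^2(T)}^{4/N}\|h_k\|_{H^1(T)}^2.
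$$
Fix $\tau>0$. The number of cubes with $\|h_k\|_{L^2(T)}>\tau$ is bounded in $k$. Along a subsequence, these cubes are contained in $J\geq0$ balls $B(x_k^j,R_0)$, where $J$ and $R_0$ are fixed and the mutual distances of the centers tend to infinity. We may also assume that $u_k(\cdot+x_k^j)\rightharpoonup u^j$ in $\D$ for each $j$.

Let $R\geq R_0$ and $G_k=\R^N\setminus\bigcup_jB(x_k^j,R)$. The cube estimate gives $\int_{G_k\cap\{|u_k|>1/4\}}|u_k|^2\leq C\tau^{4/N}$. By (\ref{q}) and (\ref{neg}),
$$
c\int_{G_k}|q_1(u_k)|\leq\sigma E_0(u_k)+C\tau^{2/N}.
$$
The density $q_1(u)$ is the scalar product of $\p_1u$ with a Lipschitz function of $u$. Hence
$$\int_{B(x_k^j,R)}q_1(u_k)\to\int_{B(0,R)}q_1(u^j)\qquad\mbox{as }k\to\infty.$$
The limit tends to $Q(u^j)$ as $R\to\infty$, and $Q(u^j)\geq0$ by Lemma \ref{L72}. Choosing first $R$ and then $k$ large, we deduce from (\ref{neg}) that
$$
2\sigma E_0(u_k)\leq-cQ(u_k)\leq\sigma E_0(u_k)+C\tau^{2/N}+\tau.
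$$
Here $C$ does not depend on $\tau$. For small $\tau$ this contradicts the lower bound in (\ref{bds}). \qed

\begin{thebibliography}{99}\small

\bibitem{Au} T. Aubin, {\it Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BBM} L. Baldelli, B. Bieganowski, J. Mederski, {\it Traveling waves for nonlinear Schr\"odinger equations}, arXiv:2406.03910.

\bibitem{BR} J. Bellazzini, D. Ruiz, {\it Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime}, Amer. J. Math. 145 (2023), 109--149.

\bibitem{BL} H. Berestycki, P.-L. Lions, {\it Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BGS} F. B\'ethuel, P. Gravejat, J.-C. Saut, {\it Travelling waves for the Gross--Pitaevskii equation II}, Comm. Math. Phys. 285 (2009), 567--651.

\bibitem{BOS} F. B\'ethuel, G. Orlandi, D. Smets, {\it Vortex rings for the Gross--Pitaevskii equation}, J. Eur. Math. Soc. 6 (2004), 17--94.

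\bibitem{BrL} H. Brezis, E. H. Lieb, {\it Minimum action solutions of some vector field equations}, Comm. Math. Phys. 96 (1984), 97--113.

\bibitem{BN} H. Brezis, L. Nirenberg, {\it Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CF} R. Carles, G. Ferriere, {\it Logarithmic Gross--Pitaevskii equation}, arXiv:2209.14621.

\bibitem{CM} D. Chiron, M. Mari\c s, {\it Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Arch. Rational Mech. Anal. 226 (2017), 143--242.

\bibitem{Du} X. Duan, {\it A new family of solitons for nonlinear Schr\"odinger equations with non-vanishing boundary conditions in high dimension}, arXiv:2602.18691.

\bibitem{F} A. Farina, {\it From Ginzburg--Landau to Gross--Pitaevskii}, Monatsh. Math. 139 (2003), 265--269.

\bibitem{GG} M. Giaquinta, E. Giusti, {\it On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

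\bibitem{G} P. Gravejat, {\it A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation}, Comm. Math. Phys. 243 (2003), 93--103.

\bibitem{GLQW} C. Gui, S. Lai, G. Qin, J. Wei, {\it Planar Gross--Pitaevskii traveling waves at every subsonic speed}, arXiv:2609.08906.

\bibitem{JPR} C. A. Jones, S. J. Putterman, P. H. Roberts, {\it Motions in a Bose condensate V}, J. Phys. A 19 (1986), 2991--3011.

\bibitem{L} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{M08} M. Mari\c s, {\it Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, SIAM J. Math. Anal. 40 (2008), 1076--1103.

\bibitem{M} M. Mari\c s, {\it Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Ann. of Math. 178 (2013), 107--182; arXiv:0903.0354.

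\bibitem{St} G. Stampacchia, {\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Ta} G. Talenti, {\it Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{T} G. Tarantello, {\it On nonhomogeneous elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 281--304.

\end{thebibliography}
\end{document}
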